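\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newtheorem{cor}[tho]{Corollary}
\newtheorem{rem}[tho]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\uH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title[Sharp convergence of density approximations]{Sharp Total Variation Convergence of Density Approximations for Stochastic Heat Equations in One and Two Dimensions}
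\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a fixed time, the whole solution of a stochastic heat equation has a density with respect to a Gaussian measure on a function space. We determine the order at which the accelerated exponential Euler scheme approximates this density in $L^1$, that is, in total variation. In one space dimension the order is exactly $3/4$ for every non-constant drift in a class containing the Allen--Cahn nonlinearity, and we compute the asymptotic constant. Previously only the orders below $1/2$ were known. Refining the time mesh towards the final time raises the order to $1$. In two space dimensions, where the equation must be renormalized, a fully discrete scheme converges with the sharp order $1/2$, up to an arbitrarily small loss. The schemes are not tamed, and the proofs use no moment bound or stability property of the numerical solution.
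\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We are concerned with the stochastic heat equation
\begin{equation}\label{SHE}
\partial_tu(t,x)=\partial_{xx}u(t,x)+b(u(t,x))+\sigma\dot W(t,x),\qquad (t,x)\in(0,T]\times[0,1],
\end{equation}
under homogeneous Neumann conditions, with a deterministic initial value $u_0\in E:=\cC([0,1])$. The noise $\dot W$ is white in space and time, $\sigma\ne0$ is a constant, and $b\in\cC^1(\R)$ satisfies, for some $\kappa,m\ge1$,
\begin{equation}\label{Hb}
|b(z)|+|b'(z)|\le\kappa(1+|z|)^m,\qquad zb(z)\le\kappa(1+z^2),\qquad z\in\R.
\end{equation}
This admits all drifts with a bounded derivative, as well as the Allen--Cahn drift $z-z^3$ from the theory of phase separation. Given a partition $\cT=\{0=t_0<\dots<t_N=T\}$, put $\delta_i=t_{i+1}-t_i$ and $\fl t=t_i$ for $t\in[t_i,t_{i+1})$. The accelerated exponential Euler scheme of \cite{JK09} is the perturbed equation
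\begin{equation}\label{AEE}
\partial_tu^\cT(t,x)=\partial_{xx}u^\cT(t,x)+b(u^\cT(\fl t,x))+\sigma\dot W(t,x)
\end{equation}
with the same initial and boundary conditions. For the uniform partition with step $\delta=T/N$ we use the superscript $\delta$ in place of $\cT$.

The approximation of densities for Eq.~\eqref{SHE} was initiated by Chen, Cui, Hong and Sheng \cite{CCHS}. For smooth drifts with bounded derivatives, they showed that the density of the real random variable $u^\delta(T,x)$ converges uniformly with order $1/2$, and deduced that this marginal converges in total variation. The solution is a random function, however, and quantities such as its maximum or the positions of its interfaces are not determined by finitely many marginals. Convergence in total variation of the whole function $u^\delta(T)=u^\delta(T,\cdot)$ is much more delicate, and it fails for the standard Euler and Galerkin methods (see \cite{B20}). Br\'ehier \cite{B22,B24} proved that it does hold for Eq.~\eqref{AEE} with Lipschitz drifts, with every order below $1/2$. Jiang, Pang and Wang \cite{JPW26} recently obtained the same range of orders for the Allen--Cahn equation, using a modified nonlinearity. The strong order is now known to be almost $1$ on the circle \cite{DGK24}, but a strong error bound does not by itself control the total variation distance.

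Our purpose is to find the true order. Let $\mu$ and $\mu^\cT$ be the laws of $u(T)$ and $u^\cT(T)$ on $E$, and let $\gamma$ be the Gaussian law obtained for $b=0$. Then $\mu$ and $\mu^\cT$ have densities $q_T$ and $q_T^\cT$ with respect to $\gamma$, and $d_{TV}(\mu^\cT,\mu)=\|q^\cT_T-q_T\|_{L^1(\gamma)}$. Our first result gives the exact asymptotics of this distance.

\begin{tho}\label{exact}
Assume \eqref{Hb}. Then
\begin{equation*}
\lim_{\delta\to0}\delta^{-\frac34}\|q_T^\delta-q_T\|_{L^1(\gamma)}=c_*\,\E\Big[\Big(\int_0^1b'(u(T,x))^2\ud x\Big)^{\frac12}\Big],
\end{equation*}
where $c_*=\frac1\pi\big(\int_0^\infty y^{-4}\tanh^2(y^2/2)\ud y\big)^{1/2}\approx0.205$. The limit is positive unless $b$ is constant.
\end{tho}

\noindent In particular, the law of every measurable functional of $u^\delta(T)$ converges in total variation with order at least $3/4$, with one constant for all functionals. The leading error is created in the last few steps and can be removed by refining the mesh there. This follows from a bound on the relative entropy $\Ent$ that is valid for all partitions.

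\begin{tho}\label{entropy}
Assume \eqref{Hb}, and put $\bar\delta=\max_i\delta_i$, $\ell=1+\log(T/t_1)$ and $u^*=\sup_{t\le T}\|u(t)\|_E$. Then
\begin{equation}\label{entbound}
\frac12\|q_T^\cT-q_T\|^2_{L^1(\gamma)}\le\Ent(\mu\,|\,\mu^\cT)\le C\Big(\sum_{i=0}^{N-1}\frac{\delta_i^3}{(T-t_i)^{3/2}}+\bar\delta^2\ell^2\Big),
\end{equation}
where $C=C_0(\kappa+\|u^*\|_{L^n(\Omega)})^n$ with $C_0,n$ depending only on $T,\sigma,m$. If $u_0$ is H\"older continuous, then $\ell$ may be replaced by $1$, with $C$ depending also on the H\"older norm. In that case the partition $t_i=T-T(1-i/N)^2$ gives $\|q_T^\cT-q_T\|_{L^1(\gamma)}\le CN^{-1}$.
\end{tho}

\noindent No taming is needed, although the moments of explicit exponential Euler approximations of the Allen--Cahn equation can diverge \cite{BHJ19}. For that equation the bound is also polynomial in the time horizon and in the interface parameter (Corollary \ref{AC}).

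The method extends to the torus $\mathbb T^2=(\R/\mathbb Z)^2$, where the solution is a distribution. Consider the renormalized equation of Da Prato and Debussche \cite{DD03} and its full discretization,
\begin{align}
\partial_tu&=(\Delta-1)u+\wick{b(u)}+\dot W,\label{SQE}\\
\partial_tu^\delta&=(\Delta-1)u^\delta+S_Kb_K\big(S_Ku^\delta(\fl t)\big)+\dot W,\qquad K=\delta^{-\frac12},\quad\delta=T/N\le1.\label{AEE2}
\end{align}
Here $b$ is a polynomial of odd degree with negative leading coefficient, $S_K$ is a smooth cutoff to the frequencies $|k|<K$, and $b_K$ is the Wick ordered version of $b$; see Subsection \ref{S22}. The choice $b(z)=-z^3$ is the dynamical $\Phi^4_2$ model. Only $O(\delta^{-1})$ modes of Eq.~\eqref{AEE2} enter the nonlinear recursion, and the others are explicit independent Gaussian variables. In this setting $\gamma$ denotes the free field $\mathcal N(0,\frac12(1-\Delta)^{-1})$, and both equations start from the same sample of $\gamma$ plus a fixed smooth function $v_0$.

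\begin{tho}\label{twod}
The laws of $u(T)$ and $u^\delta(T)$ in Eqs.~\eqref{SQE} and \eqref{AEE2} have densities $q_T$ and $q_T^\delta$ with respect to $\gamma$. For every $\epsilon>0$ there is $C=C(\epsilon,b,v_0)$ such that
\begin{equation}\label{up2}
\|q_T^\delta-q_T\|_{L^1(\gamma)}\le C(1+T)^{\frac12}\delta^{\frac12-\epsilon}.
\end{equation}
For every $\epsilon,T>0$ there is $c>0$ such that, for all sufficiently small $\delta$,
\begin{equation}\label{low2}
\|q_T^\delta-q_T\|_{L^1(\gamma)}\ge c\,\delta^{\frac12+\epsilon}.
\end{equation}
\end{tho}

\noindent We are not aware of an earlier total variation error bound for a time discretization of a singular stochastic partial differential equation. Rates in Besov norms for the Galerkin approximation of Eq.~\eqref{SQE} can be found in \cite{MZ21}. The lower bound \eqref{low2} is derived from the frequency cutoff, and we do not determine the exact asymptotics in dimension two. In dimension three the solution of the cubic equation is singular with respect to the free field \cite{HKN24}, so a scheme that leaves the high modes Gaussian cannot converge in total variation.

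The proofs use neither Kolmogorov equations nor Malliavin matrices. We construct an adapted control $h$ such that the scheme driven by $\dot W+h$ arrives exactly at $u(T)$. The energy of $h$ bounds the error, and it involves only the defect of the scheme along the \emph{exact} solution. Coupling by change of measure goes back to \cite{ATW06}, and postponing a control in order to exploit the smoothing of the heat semigroup is the time-shifted Girsanov method of \cite{MS05}; see also \cite{CHT25}. Entropy bounds for finite-dimensional Euler schemes, with dimension-dependent constants, were proved in \cite{MFWB22}, and by a related shifting argument in \cite{AC24}. To reach the order $3/4$, our control must also average the defect in time. That this averaging improves strong errors was shown in \cite{DGK24} by stochastic sewing. We obtain a lossless estimate from the forward-backward martingale decomposition of \cite{LZ88}; reversibility was applied to quadrature errors in \cite{AC18}. Linearizing the Girsanov density then gives the constant in Theorem \ref{exact}.

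Section \ref{S2} fixes notation and collects facts on the linear equations. Section \ref{S3} reduces the error to a control problem and estimates the defect. The upper bounds are proved in Section \ref{S4}, and the exact asymptotics and the lower bound in Section \ref{S5}. Two Gaussian computations are deferred to the Appendix.

\section{Preliminaries}\label{S2}

Let $H$ be the $L^2$ space over the spatial domain, with inner product $\la\cdot,\cdot\ra$, and let $\uH=L^2([0,T];H)$. For a random element $Y$ of a normed space $\mathcal Y$ we write $\|Y\|_{p,\mathcal Y}=(\E\|Y\|_{\mathcal Y}^p)^{1/p}$, omitting $\mathcal Y$ when it is $\R$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. We identify $W$ with the sequence of independent Brownian motions $\beta_k=\la W,e_k\ra$, where $(e_k)$ is a real trigonometric eigenbasis of the Laplacian. We put
\begin{equation*}
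d_{TV}(\mu,\nu)=\sup_{|f|\le1}|\mu(f)-\nu(f)|,\qquad \Ent(\mu\,|\,\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\ud\mu,
\end{equation*}
so that Pinsker's inequality reads $d_{TV}^2\le2\Ent$. Constants $C$ never depend on the partition. Replacing $u$ by $u/\sigma$ preserves \eqref{Hb}, with a new $\kappa$, and leaves $b'(u)$ unchanged. We therefore take $\sigma=1$ in the proofs of Theorems \ref{exact} and \ref{entropy}.

\subsection{Green function and stochastic convolution}
On $[0,1]$ we have $e_0=1$, $e_k=\sqrt2\cos(k\pi\cdot)$ and $\lambda_k=k^2\pi^2$. Let $\Pi_n$ be the projection onto the span of $e_0,\dots,e_n$. The operator $G_t$ whose kernel is the Neumann Green function satisfies $G_te_k=e^{-\lambda_kt}e_k$. It is a contraction on $H$ and on $E$, and $\|G_t\|_{\HS}\le Ct^{-1/4}$ for $t\le T$. The stochastic convolution is $O(t)=\sum_kO_k(t)e_k$, where
\begin{equation*}
O_k(t)=\int_0^te^{-\lambda_k(t-s)}\ud\beta_k(s),\qquad c_k(t):=\E O_k(t)^2=\int_0^te^{-2\lambda_ks}\ud s.
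\end{equation*}
We use the standard bounds
\begin{equation}\label{Obound}
\big\|\sup_{t\le T}\|\Pi_nO(t)\|_E\big\|_p\le\big\|\sup_{t\le T}\|O(t)\|_E\big\|_p\le C\sqrt p,\qquad\|O(t,x)-O(s,x)\|_p\le C_p|t-s|^{\frac14},
\end{equation}
the first being Jensen's inequality for the conditional expectation $\Pi_nO$ of $O$. Write $\bar u(t)=G_tu_0+O(t)$ for the solution with $b=0$. The mild solution of Eq.~\eqref{SHE} satisfies
\begin{equation*}
u(t)=\bar u(t)+\int_0^tG_{t-s}b(u(s))\ud s.
\end{equation*}
By \eqref{Hb} and the maximum principle applied to $u-O$, this solution is global and $u^*$ has moments of all orders. Denote by $P$ and $Q$ the laws of $u$ and $\bar u$ on $\cC([0,T];E)$.

\begin{lem}\label{transfer}
The measures $P$ and $Q$ are equivalent, and $\mu^\cT\ll\gamma$. If $F\ge0$ is a Borel functional with $\E e^{F(\bar u)}\le2$, then for $p\ge2$,
\begin{equation*}
\|F(u)\|_p\le C(p,T)\,\kappa^2\,\|(1+u^*)^{2m}\|_p.
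\end{equation*}
\end{lem}
\begin{proof}
Let $\cE=\exp\big(-\int_0^T\la b(u),\mathrm dW\ra-\frac12\|b(u)\|_\uH^2\big)$. Apply Girsanov's theorem to the drift $b(u)$, stopped when its energy reaches $n$. For Borel $F\ge0$ this gives $\E[\cE F(u);\|b(u)\|^2_\uH<n]\le\E F(\bar u)$, and hence $\E[\cE F(u)]\le\E F(\bar u)$. Thus $P\ll Q$, and the same argument applies to $u^\cT$. Exchanging the roles of $u$ and $\bar u$ and using pathwise uniqueness gives $Q\ll P$.

For the last claim, $F(u)\le\log_+(\cE e^{F(u)})+|\log\cE|$. The first term exceeds $z>0$ with probability at most $2e^{-z}$. The second is estimated by Burkholder's inequality and \eqref{Hb}.
\end{proof}

\begin{lem}\label{reversal}
There is a cylindrical Wiener process $\overline W$ for the backward filtration $\sigma(O(r):r\ge t)$ with the following property. Let $\bar u^n(t)=G_tu_0+\Pi_nO(t)$. For $b\in\cC^2(\R)$ and $0<s<t\le T$,
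\begin{equation*}
b(\bar u^n(t))-b(\bar u^n(s))=\frac12\int_s^tb'(\bar u^n)\Pi_n\ud W+\frac12\int_s^tb'(\bar u^n)\Pi_n\,\overleftarrow{\mathrm d}\overline W+\int_s^tb'(\bar u^n)j^n\ud r,
\end{equation*}
where the second integral is a backward It\^o integral and, uniformly in $n$,
\begin{equation}\label{jbound}
\|j^n(r)\|_{p,H}\le C\sqrt p\,(1+\|u_0\|_E)\,r^{-1}.
\end{equation}
If $u_0$ is $\alpha$-H\"older with $0<\alpha\le\frac12$, then $\|j^n(r)\|_{p,H}\le C(u_0)\sqrt p\,r^{-1+\alpha/2}$.
\end{lem}
\begin{proof}
Put $\bar\beta_k(t)=\beta_k(t)-\int_0^tO_k(r)c_k(r)^{-1}\ud r$. Both $\beta_k(t)-\beta_k(s)$ and $\int_s^tO_kc_k^{-1}\ud r$ have covariance $\int_s^te^{-\lambda_k(t-r)}\ud r$ with $O_k(t)$. Hence $\bar\beta_k(t)-\bar\beta_k(s)$ is independent of $(O(r))_{r\ge t}$. It is also a functional of $(O(r))_{r\ge s}$. By L\'evy's theorem, the $\bar\beta_k$ are independent backward Brownian motions,  and we let $\overline W=\sum_k\bar\beta_ke_k$. We have
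\begin{equation*}
\mathrm dO_k=-\lambda_kO_k\ud t+\mathrm d\beta_k=(c_k^{-1}-\lambda_k)O_k\ud t+\mathrm d\bar\beta_k.
\end{equation*}
The second-order terms cancel in the average of the forward and backward It\^o formulas. Since $(2c_k)^{-1}-\lambda_k=e^{-2\lambda_kr}(2c_k)^{-1}$, the identity holds with
\begin{equation*}
j^n(r)=\partial_rG_ru_0+\sum_{k\le n}\frac{e^{-2\lambda_kr}}{2c_k(r)}O_k(r)e_k.
\end{equation*}
As $c_k(r)\ge re^{-2\lambda_kr}$, the mean square norm of the Gaussian sum is at most $(4r)^{-1}\sum_ke^{-2\lambda_kr}\le Cr^{-3/2}$. The first term is bounded by $r^{-1}\|u_0\|_E$, and by $Cr^{-1+\alpha/2}$ in the H\"older case.
\end{proof}

\subsection{Wick powers on the torus}\label{S22}
On $\mathbb T^2$ we have $\lambda_k=1+4\pi^2|k|^2$ for $k\in\mathbb Z^2$, and $G_t=e^{t(\Delta-1)}$. Here $O$ denotes the \emph{stationary} solution of the linear equation, so $O(t)$ has law $\gamma$, and $u_0=O(0)+v_0$. Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\le\frac12$ and $0$ for $|\xi|\ge1$, and let $S_K$ be the Fourier multiplier $\chi(k/K)$. Let $H_j(\cdot\,;c)$ be the monic Hermite polynomials with variance $c$, and let $\mathsf c_K=\E(S_KO(t,x))^2$. For $b(z)=\sum_ja_jz^j$ we put $b_K=\sum_ja_jH_j(\cdot\,;\mathsf c_K)$ and $O_K^{:j:}=H_j(S_KO;\mathsf c_K)$. Then
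\begin{equation}\label{binom}
b_K(S_K(O+v))=\sum_j\frac1{j!}O_K^{:j:}\,b^{(j)}(S_Kv).
\end{equation}

Write $\cC^\alpha=B^\alpha_{\infty,\infty}(\mathbb T^2)$. The operators $S_K$ are uniformly bounded on each $\cC^\alpha$, and (see \cite{BCD11})
\begin{equation}\label{besov}
\begin{gathered}
\|fg\|_{\cC^{-\alpha}}\le C\|f\|_{\cC^{-\alpha}}\|g\|_{\cC^{\alpha'}}\quad(0<\alpha<\alpha'),\\
\|G_tf\|_{\cC^{\alpha+\theta}}\le Ct^{-\frac\theta2}\|f\|_{\cC^\alpha},\qquad\|f-S_Kf\|_{\cC^{\alpha-\theta}}\le CK^{-\theta}\|f\|_{\cC^\alpha}\quad(\theta\ge0).
\end{gathered}
\end{equation}
The next lemma is of a well-known type. Its short proof is in the Appendix.

\begin{lem}\label{wickl}
The processes $O_K^{:j:}$ converge to limits $O^{:j:}$ as $K\to\infty$. For $\theta\in(0,1)$, $\epsilon>0$ and $p\ge1$, the following quantities are bounded in $L^p(\Omega)$, uniformly in $t\ge0$, $K\ge1$ and $\delta\in(0,1]$:
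\begin{gather*}
\|O_K^{:j:}(t)\|_{\cC^{-\epsilon}},\qquad\sup_{s\in[t,t+1]}\|O^{:j:}(s)\|_{\cC^{-\epsilon}},\qquad K^\theta\|O_K^{:j:}(t)-O^{:j:}(t)\|_{\cC^{-\theta-\epsilon}},\\
\delta^{-\frac\theta2}\sup_{s\in[t,t+\delta]}\|O^{:j:}(s)-O^{:j:}(t)\|_{\cC^{-\theta-\epsilon}}.
\end{gather*}
\end{lem}

By definition, the solution of Eq.~\eqref{SQE} is $u=O+v$, where
\begin{equation}\label{veq}
\partial_tv=(\Delta-1)v+B(t),\qquad B(t)=\wick{b(u(t))}:=\sum_j\frac1{j!}O^{:j:}(t)\,b^{(j)}(v(t)),\qquad v(0)=v_0.
\end{equation}
We quote the following from the solution theory \cite{DD03,MW17,TW18}. Eq.~\eqref{veq} has a unique global solution, and
\begin{equation}\label{apriori}
\sup_{n\in\mathbb N}\E\Big[\sup_{t\in[n,n+1]}\|v(t)\|^p_{\cC^{3/2}}\Big]<\infty\qquad\text{for all }p\ge1.
\end{equation}
Indeed, \cite[Section 3]{TW18} bounds the $L^p$ norms of $v(t)$, independently of the earlier state, by a polynomial in the norms of the Wick powers on the preceding time interval. It also constructs local solutions of positive H\"older regularity whose inverse lifetime is polynomial in these quantities. The regularity $3/2$ then follows from \eqref{besov}.

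\section{Technical estimates}\label{S3}

\subsection{Error decomposition}
In both dimensions, the numerical solution at time $T$ is a Borel function $\Gamma(u_0,W)$ of the initial value and the noise. Replacing $W$ by $W^h:=W+\int_0^\cdot h\ud s$ amounts to adding $h$ to the right-hand side of the scheme. We call a progressively measurable process $h$ a \emph{steering control} if, almost surely,
\begin{equation*}
\|h\|_\uH<\infty\qquad\text{and}\qquad\Gamma(u_0,W^h)=u(T).
\end{equation*}

\begin{lem}\label{steer}
Let $h$ be a steering control. Then
\begin{gather}
\Ent(\mu\,|\,\mu^\cT)\le\tfrac12\E\|h\|^2_\uH,\label{st1}\\
d_{TV}(\mu,\mu^\cT)\le a+2\PP(\|h\|_\uH\ge a)\qquad\text{for all }a>0.\label{st2}
\end{gather}
If $\|h\|_{4,\uH}<\infty$, then for all Borel $f$ with $|f|\le1$, and with a universal constant $C$,
\begin{equation}\label{st3}
\Big|\mu^\cT(f)-\mu(f)+\E\Big[f(u(T))\int_0^T\la h,\mathrm dW\ra\Big]\Big|\le C\|h\|^2_{4,\uH}.
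\end{equation}
\end{lem}
\begin{proof}
Let $h_a$ be $h$ switched off when $\int_0^t\|h\|_H^2\ud s$ reaches $a^2$. Put $M_a=\int_0^T\la h_a,\mathrm dW\ra$, $\cE_a=\exp(-M_a-\frac12\|h_a\|_\uH^2)$ and $X_a=\Gamma(u_0,W^{h_a})$. By Girsanov's theorem, $X_a$ has law $\mu^\cT$ under $\cE_a\PP$. Its law $\mu_a$ under $\PP$ therefore satisfies
\begin{equation*}
\Ent(\mu_a\,|\,\mu^\cT)\le-\E\log\cE_a=\tfrac12\E\|h_a\|_\uH^2\le\tfrac12\big(a^2\wedge\E\|h\|_\uH^2\big).
\end{equation*}
Moreover, $X_a=u(T)$ on $\{\|h\|_\uH<a\}$, so $d_{TV}(\mu_a,\mu)\le2\PP(\|h\|_\uH\ge a)$. Now \eqref{st1} follows from the lower semicontinuity of the entropy as $a\to\infty$, and \eqref{st2} from Pinsker's inequality.

For \eqref{st3}, take $a=1$ and note that $\mu^\cT(f)-\mu_1(f)=\E[(\cE_1-1)f(X_1)]$. We have
\begin{equation*}
|\cE_1-1+M_1|\le C(1+\cE_1)(M_1^2+\|h_1\|_\uH^2),\qquad\E\cE_1^2\le e,
\end{equation*}
so $\cE_1-1$ may be replaced by $-M_1$ at the cost $C\|h\|_{4,\uH}^2$. The remaining replacements, of $\mu_1$ by $\mu$, of $X_1$ by $u(T)$ and of $h_1$ by $h$, affect only the event $\{\|h\|_\uH\ge1\}$. Its probability is at most $\E\|h\|^2_\uH$, so by the Cauchy--Schwarz inequality they cost at most $C\E\|h\|_\uH^2$.
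\end{proof}

\subsection{The defect in dimension one}
The defect of the scheme along the exact solution is
\begin{equation*}
D(s)=b(u(s))-b(u(\fl s)).
\end{equation*}
Its size is $\bar\delta^{1/4}$, but its averages in space and time are much smaller. We call a constant \emph{polynomial} if it is at most $C_0(\kappa+\|u^*\|_n)^n$, where $C_0,n$ depend only on $T,m$ and on the moment being estimated.

\begin{pro}\label{defect}
Let $\mathcal Y$ be a separable Hilbert space, and let $R_s:H\to\mathcal Y$ be a deterministic measurable family of operators with $\int_0^T\|R_s\|_{\HS}\ud s<\infty$. Put $\omega_0=1$, $\omega_i=\log(t_{i+1}/t_i)$ for $i\ge1$, and
\begin{equation*}
[R]=\Big(\sum_i\delta_i\Big(\int_{t_i}^{t_{i+1}}\|R_s\|_{\HS}\ud s\Big)^2\Big)^{\frac12}+\sum_i\omega_i\int_{t_i}^{t_{i+1}}\|R_s\|\ud s.
\end{equation*}
Then for every $p\ge2$, with a polynomial constant $C$,
\begin{equation*}
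\Big\|\int_0^TR_sD(s)\ud s\Big\|_{p,\mathcal Y}\le C\,[R].
\end{equation*}
The same bound holds with $\bar u$ in place of $u$ in the definition of $D$. If $u_0$ is $\alpha$-H\"older with $0<\alpha\le\frac12$, one may take $\omega_i=t_{i+1}^{\alpha/2}-t_i^{\alpha/2}$ for $i\ge1$, with $C$ depending also on $\alpha$ and the H\"older norm.
\end{pro}
\begin{proof}
Denote by $I(u)$ the norm of the integral, viewed as a functional of the path.

\textsf{Step 1: the linear solution.} We show that, with $C=C(T,m)$,
\begin{equation}\label{linmom}
\|I(\bar u)\|_p\le C\kappa(1+\|u_0\|_E)^{m+1}p^{m+1}[R]\qquad\text{for all }p\ge2.
\end{equation}
By mollification and Fatou's lemma, we may assume $b\in\cC^2$ and replace $\bar u$ by $\bar u^n$. By \eqref{Hb} and \eqref{Obound},
\begin{equation}\label{bmom}
\|b(\bar u^n(r))\|_{2p,E}+\|b'(\bar u^n(r))\|_{2p,E}\le C\kappa(1+\|u_0\|_E)^mp^{\frac m2}.
\end{equation}
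This bounds the integral over $[0,t_1]$ by the term of $[R]$ containing $\omega_0$. For $r\in[t_i,t_{i+1})$ set $\mathcal K_r=\int_r^{t_{i+1}}R_s\ud s$. By Lemma \ref{reversal} and the stochastic Fubini theorem, the integral over $[t_1,T]$ equals
\begin{equation*}
\frac12\int_{t_1}^T\mathcal K_rb'(\bar u^n)\Pi_n\ud W+\frac12\int_{t_1}^T\mathcal K_rb'(\bar u^n)\Pi_n\,\overleftarrow{\mathrm d}\overline W+\int_{t_1}^T\mathcal K_rb'(\bar u^n)j^n\ud r.
\end{equation*}
The integrands of the first two terms are adapted to the forward and the backward filtration, respectively. Their Hilbert--Schmidt norms are at most $\|\mathcal K_r\|_{\HS}\|b'(\bar u^n(r))\|_E$. Burkholder's inequality in $\mathcal Y$, whose constant is at most $Cp$, and \eqref{bmom} bound them by the first part of $[R]$. H\"older's inequality, \eqref{jbound} and \eqref{bmom} bound the third term by the second part of $[R]$, because $\int_{t_i}^{t_{i+1}}r^{-1}\ud r=\omega_i$. This proves \eqref{linmom}. In the H\"older case we use the last assertion of Lemma \ref{reversal} instead of \eqref{jbound}.

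\textsf{Step 2: the nonlinear solution.} By \eqref{linmom}, there is $c=c(T,m)>0$ such that
\begin{equation*}
F=c\Big(\frac{I}{\kappa(1+\|u_0\|_E)^{m+1}[R]}\Big)^{\frac1{m+1}}
\end{equation*}
satisfies $\E e^{F(\bar u)}\le2$. Apply Lemma \ref{transfer} with the exponent $(m+1)p$, and note that $\|u_0\|_E\le u^*$.
\end{proof}

\subsection{The defect in dimension two}
Write $B_K(z)=S_Kb_K(S_Kz)$ for the drift of Eq.~\eqref{AEE2}.

\begin{lem}\label{defect2}
Let $0<\epsilon<\frac1{10}$. There are random variables $\Xi_i$, whose moments of each order are bounded uniformly in $i$, $\delta$ and $T$, such that for all $t\in[t_i,t_{i+1}]$ and all $w$ with $\|w\|_{\cC^{\epsilon/2}}\le1$,
\begin{equation*}
\|B_K(u(t_i)+w)-B(t)\|_{\cC^{-1+\epsilon}}\le\Xi_i\big(\delta^{\frac12-\epsilon}+\|w\|_{\cC^{\epsilon/2}}\big).
\end{equation*}
\end{lem}
\begin{proof}
The symbol $\lesssim$ will hide a random factor of this kind. Such factors come from Lemma \ref{wickl} and \eqref{apriori}, and products are estimated by \eqref{besov}. First, \eqref{binom} gives
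\begin{equation*}
\|B_K(u(t_i)+w)-B_K(u(t_i))\|_{\cC^{-\epsilon/4}}\lesssim\|w\|_{\cC^{\epsilon/2}}.
\end{equation*}
Next, at time $t_i$,
\begin{align*}
B_K(u)-B=(S_K-1)b_K(S_Ku)&+\sum_j\frac1{j!}(O_K^{:j:}-O^{:j:})b^{(j)}(S_Kv)\\
&+\sum_j\frac1{j!}O^{:j:}\big(b^{(j)}(S_Kv)-b^{(j)}(v)\big).
\end{align*}
Each of the three terms is $\lesssim K^{-1+2\epsilon}=\delta^{1/2-\epsilon}$ in $\cC^{-1+\epsilon}$. For the first, use $\|b_K(S_Ku)\|_{\cC^{-\epsilon}}\lesssim1$. For the second, use Lemma \ref{wickl} with $\theta=1-2\epsilon$. For the third, use $\|S_Kv-v\|_{\cC^{1/4}}\lesssim K^{-5/4}$.

Finally, the mild form of Eq.~\eqref{veq} gives $\|v(t)-v(t_i)\|_{\cC^{1/4}}\lesssim\delta^{1/2}$. Together with the last bound in Lemma \ref{wickl}, again with $\theta=1-2\epsilon$, this yields $\|B(t)-B(t_i)\|_{\cC^{-1+\epsilon}}\lesssim\delta^{1/2-\epsilon}$.
\end{proof}

\section{Weak convergence analysis}\label{S4}

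\subsection{Test function-independent analysis}
We now construct a steering control for Eq.~\eqref{AEE}. The defect created at time $s$ is compensated at a constant rate over the remaining time $T-s$.

\medskip
\textit{Proof of Theorem \ref{entropy}}:
Define $R_s:H\to\uH$ by $(R_sf)(t)=\mathbf 1_{\{t>s\}}(T-s)^{-1}G_{t-s}f$. Then
\begin{equation}\label{Rnorm}
\|R_s\|\le(T-s)^{-\frac12},\qquad\|R_s\|_{\HS}\le C(T-s)^{-\frac34}.
\end{equation}
Put
\begin{gather*}
h^0=\int_0^TR_sD(s)\ud s,\qquad w(t)=-\int_0^t\frac{T-t}{T-s}\,G_{t-s}D(s)\ud s,\\
h^1(t)=b\big(u(\fl t)+w(\fl t)\big)-b\big(u(\fl t)\big),\qquad h=h^0-h^1.
\end{gather*}
These processes are adapted and $w(T)=0$. Fubini's theorem gives $w(t)=\int_0^tG_{t-s}(h^0(s)-D(s))\ud s$, and hence
\begin{equation*}
u(t)+w(t)=\bar u(t)+\int_0^tG_{t-s}\Big(b\big(u(\fl s)+w(\fl s)\big)+h(s)\Big)\ud s.
\end{equation*}
So $u+w$ is the solution of Eq.~\eqref{AEE} driven by $W^h$, and $h$ is a steering control.

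\textsf{Estimate of $h^0$:} For $0<a<1$ we have
\begin{equation*}
\int_{t_i}^{t_{i+1}}(T-s)^{-a}\ud s\le\frac{\delta_i(T-t_i)^{-a}}{1-a}.
\end{equation*}
Moreover, $\sum_i\omega_i(T-t_i)^{-1/2}\le T^{-1/2}+\int_{t_1}^Tr^{-1}(T-r)^{-1/2}\ud r\le C\ell$. Thus Proposition \ref{defect} and \eqref{Rnorm} give, for every index $n\le N$,
\begin{equation}\label{h0}
\Big\|\int_0^{t_n}R_sD(s)\ud s\Big\|_{p,\uH}\le C\Big(\sum_{i<n}\frac{\delta_i^3}{(T-t_i)^{3/2}}\Big)^{\frac12}+C\bar\delta\ell.
\end{equation}

\textsf{Estimate of $h^1$:} For a grid point $t_n$, apply Proposition \ref{defect} to the operators $\mathbf 1_{\{s<t_n\}}\frac{T-t_n}{T-s}G_{t_n-s}$. Their norms are at most $1$, and their Hilbert--Schmidt norms are at most $C(t_n-s)^{-1/4}$. Hence
\begin{equation*}
\|w(t_n)\|_{2p,H}\le C\Big(\sum_{i<n}\delta_i^3(t_n-t_i)^{-\frac12}\Big)^{\frac12}+C\bar\delta\ell\le C\bar\delta\ell.
\end{equation*}
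We also have the crude bound $\|w(t_n)\|_E\le2T\kappa(1+u^*)^m$. By \eqref{Hb},
\begin{equation*}
\|h^1(t)\|_H\le\kappa\big(1+u^*+\|w(\fl t)\|_E\big)^m\|w(\fl t)\|_H,
\end{equation*}
so H\"older's inequality yields
\begin{equation}\label{h1}
\|h^1\|_{p,\uH}\le C\bar\delta\ell.
\end{equation}

All these constants are polynomial, and \eqref{entbound} follows from \eqref{st1}. For H\"older continuous $u_0$, the alternative weights $\omega_i$ replace $\ell$ by $1$. For the graded partition, $\delta_i^3(T-t_i)^{-3/2}\le8T^{3/2}N^{-3}$ and $\bar\delta\le2T/N$, which gives the last assertion.
\qed

\subsection{Analysis with large drift}
Only moments of the exact solution enter the constant in \eqref{entbound}. The following consequence improves the orders below $1/2$ obtained in \cite{JPW26} near the sharp interface limit.

\begin{cor}\label{AC}
Let $b(z)=(z-z^3)/\varepsilon$ with $0<\varepsilon\le1$, and let $1/\delta$ be an integer. There are $C,n$, depending only on $\sigma$ and $\|u_0\|_E$, such that for every integer $T\ge1$,
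\begin{equation*}
d_{TV}\Big(\operatorname{Law}\big(u(1),\dots,u(T)\big),\operatorname{Law}\big(u^\delta(1),\dots,u^\delta(T)\big)\Big)\le CT^{\frac12}\varepsilon^{-n}\delta^{\frac34}.
\end{equation*}
\end{cor}
\begin{proof}
Let $O^j$ be the stochastic convolution restarted at time $j$, let $\rho=|\sigma|\sup_{[j,j+2]}\|O^j\|_E$, and put $v=u-\sigma O^j$. Where $|v|\ge2\rho+4$, we have $\operatorname{sgn}(v)b(u)\le-|v|^3/16$. Comparison with the corresponding ordinary differential equation gives
\begin{equation*}
\|v(t)\|_E\le2\rho+4+\min\big\{\|u(j)\|_E,\sqrt{8/(t-j)}\big\},\qquad j<t\le j+2.
\end{equation*}
Hence all moments of $\sup_{[j,j+1]}\|u\|_E$ are bounded uniformly in $j$ and $\varepsilon$.

Both sequences in the statement are Markov chains. By the chain rule, the entropy of the first with respect to the second is a sum of $T$ terms. Each term is the expected entropy of the exact transition law from $u(j)$ with respect to the numerical transition law from $u(j)$. Theorem \ref{entropy} on a unit interval, with $\kappa=C/\varepsilon$, bounds it by $C\varepsilon^{-n}\delta^{3/2}$. Pinsker's inequality completes the proof.
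\end{proof}

\subsection{Analysis in dimension two}
The difference of two renormalized drifts is not a function, so it cannot be cancelled by a control such as $h^1$. We use a strong linear feedback instead.

\medskip
\textit{Proof of \eqref{up2}}:
Fix $0<\epsilon<\frac1{10}$. We may assume that $\delta$ is small and $T\delta\le1$, since otherwise the bound is trivial. Put $\vartheta(t)=\delta^{4\epsilon}\wedge(T-t)$, and define recursively over the time steps
\begin{equation*}
f(s)=B_K\big(u(\fl s)+w(\fl s)\big)-B(s),\qquad w(t)=\int_0^t\exp\Big(-\int_s^t\frac{\mathrm dr}{\vartheta(r)}\Big)G_{t-s}f(s)\ud s.
\end{equation*}
With $h=-w/\vartheta$ we have $\partial_tw=(\Delta-1)w+f+h$. Thus $u+w$ solves Eq.~\eqref{AEE2} driven by $W^h$.

The exponential weight is bounded both by $(T-t)/(T-s)$ and by $\exp(-(t-s)\delta^{-4\epsilon})$. By \eqref{besov}, $G_{t-s}$ maps $\cC^{-1+\epsilon}$ to $\cC^{\epsilon/2}$ with norm at most $C(t-s)^{-1/2+\epsilon/4}$. Integrating against either bound on the weight, we get
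\begin{equation}\label{wbound}
\|w(t)\|_{\cC^{\epsilon/2}}\le C_1\vartheta(t)^{\frac12+\frac\epsilon4}\sup_{s<t}\|f(s)\|_{\cC^{-1+\epsilon}}.
\end{equation}
The supremum over $s<T$ is finite almost surely, because there are finitely many steps. Therefore $w(T)=0$ and $\|h\|_\uH<\infty$, so $h$ is a steering control.

Let $\Omega_\delta=\{\max_i\Xi_i\le\delta^{-\epsilon}\}$. Markov's inequality with a high moment gives $\PP(\Omega_\delta^c)\le CT\delta$. We claim that on $\Omega_\delta$,
\begin{equation}\label{fbound}
\|f(s)\|_{\cC^{-1+\epsilon}}\le2\delta^{\frac12-2\epsilon}\qquad\text{for all }s<T.
\end{equation}
Suppose that this holds for $s<t_i$. Then \eqref{wbound} gives $\|w(t_i)\|_{\cC^{\epsilon/2}}\le2C_1\delta^{1/2}\le\delta^{1/2-\epsilon}$, and Lemma \ref{defect2} extends \eqref{fbound} to $[t_i,t_{i+1})$. This proves the claim by induction. Hence, on $\Omega_\delta$,
\begin{equation*}
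\|h\|_\uH^2\le C\delta^{1-4\epsilon}\int_0^T\vartheta(t)^{-1+\frac\epsilon2}\ud t\le C(1+T)\delta^{1-8\epsilon}.
\end{equation*}
By \eqref{st2} and $T\delta\le(T\delta)^{1/2}$, we obtain $d_{TV}(\mu^\delta,\mu)\le C(1+T)^{1/2}\delta^{1/2-4\epsilon}$, where $\epsilon$ is arbitrarily small.

It remains to check that the densities exist. The modes $|k|\ge K$ of $u^\delta(T)$ are those of $O(T)+G_Tv_0$, and they are independent of the remaining modes. The latter are finitely many and have a Lebesgue density. Thus $\mu^\delta\ll\gamma$, and $\mu\ll\gamma$ follows on letting $\delta\to0$.
\qed

\begin{rem}\rm
By \cite[Section 6]{TW18}, Eq.~\eqref{SQE} has a unique invariant measure $\nu$, and $d_{TV}(\operatorname{Law}u(t),\nu)\le Ce^{-ct}$. Taking $T$ to be a large multiple of $\log(1/\delta)$ in \eqref{up2} gives $d_{TV}(\mu^\delta,\nu)\le C\delta^{1/2-\epsilon}$. For cubic $b$, the unadjusted explicit scheme \eqref{AEE2} therefore samples the continuum $\Phi^4_2$ measure in total variation.
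\end{rem}

\section{Convergence of Density Approximations}\label{S5}

\subsection{Exact asymptotics in dimension one}
We consider the uniform partition, fix an integer $L\ge1$, and put $t_*=T-L\delta$. On the path space we denote the coordinate process by $u$. Let $W'$ be the noise reconstructed from the path through the linear equation, that is, $\mathrm d\la W',e_k\ra=\mathrm d\la u,e_k\ra+\lambda_k\la u,e_k\ra\ud t$. It is a cylindrical Wiener process under $Q$, and $W'=W+\int_0^\cdot b(u)\ud s$ under $P$. Define
\begin{equation*}
h^L=\int_{t_*}^TR_sD(s)\ud s,\qquad Y_\delta=\delta^{-\frac34}\int_{t_*}^T\la h^L,\mathrm dW'\ra.
\end{equation*}
The variable $Y_\delta$ is measurable with respect to $\mathscr G_{t_*}$, where $\mathscr G_t=\sigma(u(s):t\le s\le T)$. The following Gaussian limit is proved in the Appendix.

\begin{lem}\label{CLT}
Let $\Theta_L(y)=(1-e^{-2Ly^2})\tanh(y^2/2)/(2y^2)$. For every bounded Borel function $\psi$ on $E$,
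\begin{equation*}
\lim_{\delta\to0}\E_Q\Big[\psi(u(T))\,\big|\E_Q[Y_\delta\,|\,u(T)]\big|\Big]=\frac2\pi\|\Theta_L\|_{L^2(0,\infty)}\,\E_Q\big[\psi(u(T))\,\|b'(u(T))\|_H\big].
\end{equation*}
\end{lem}

\textit{Proof of Theorem \ref{exact}}:
Below, $o(1)$ refers to $\delta\to0$ with the other parameters fixed. All error terms are uniform over Borel functions $f$ with $|f|\le1$.

\textsf{Step 1: reduction to the last $L$ steps.} Let $h=h^0-h^1$ be the control from the proof of Theorem \ref{entropy}. By \eqref{h0} and \eqref{h1},
\begin{equation*}
\|h\|_{4,\uH}\le C\delta^{\frac34},\qquad\|h-h^L\|_{2,\uH}\le C\delta^{\frac34}L^{-\frac14}+C\delta(1+\log N).
\end{equation*}
By Proposition \ref{defect}, $\delta^{-3/4}\|h^L\|_\uH$ is bounded in $L^4(P)$ and in $L^4(Q)$, uniformly in $L$. Replacing $W$ by $W'$ in the integral of $h^L$ changes it by $\int_{t_*}^T\la h^L,b(u)\ra\ud t$, which is $O(\delta^{3/4}(L\delta)^{1/2})$ in $L^2(P)$. Consequently $Y_\delta$ is bounded in $L^2(P)$ and in $L^2(Q)$, and \eqref{st3} gives
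\begin{equation}\label{red}
\delta^{-\frac34}\big(\mu(f)-\mu^\delta(f)\big)=\E_P[f(u(T))Y_\delta]+O(L^{-\frac14})+o(1).
\end{equation}

\textsf{Step 2: removal of the drift.} Let $Z=\mathrm dP/\mathrm dQ$ and $Z_t=\E_Q[Z\,|\,\mathscr G_t]$, so that $Z_T=q_T(u(T))$. We claim that $Z_t\to Z_T$ in $L^1(Q)$ as $t\uparrow T$. Conditional expectations are contractions, so it suffices to prove the corresponding convergence for the total family of variables $e^{\mathrm i\xi}$, where $\xi$ is a finite linear combination of the $O_k(s)$, $s<T$. For these,
\begin{equation*}
\E_Q[e^{\mathrm i\xi}\,|\,\mathscr G_t]=\exp\big(\mathrm i\xi_t-\tfrac12\E_Q(\xi-\xi_t)^2\big),\qquad\xi_t=\E_Q[\xi\,|\,\mathscr G_t].
\end{equation*}
The Markov property gives $\E_Q[O_k(s)\,|\,\mathscr G_t]=e^{-\lambda_k(t-s)}c_k(s)c_k(t)^{-1}O_k(t)$ for $s<t$. Hence $\xi_t\to\xi_T$ in $L^2(Q)$, and the claim follows.

We have $\E_P[f(u(T))Y_\delta]=\E_Q[Z_{t_*}f(u(T))Y_\delta]$. For $M>0$, the Cauchy--Schwarz and Jensen inequalities give
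\begin{equation*}
\E_Q\big[(Z_{t_*}-M)_+|Y_\delta|\big]\le\eta_M\,(\E_PY_\delta^2)^{\frac12},\qquad\eta_M:=\big(\E_Q(Z-M)_+\big)^{\frac12},
\end{equation*}
and $\eta_M\to0$ as $M\to\infty$. Moreover, $Z_{t_*}\wedge M\to Z_T\wedge M$ in $L^2(Q)$. Inserting this into \eqref{red} and taking the supremum over $f$, we arrive at
\begin{equation*}
\delta^{-\frac34}d_{TV}(\mu^\delta,\mu)=\E_Q\Big[(Z_T\wedge M)\big|\E_Q[Y_\delta\,|\,u(T)]\big|\Big]+O(L^{-\frac14}+\eta_M)+o(1).
\end{equation*}

\textsf{Step 3: passage to the limit.} Apply Lemma \ref{CLT} with $\psi=q_T\wedge M$, and then let $M\to\infty$ and $L\to\infty$. By monotone convergence,
\begin{equation*}
\E_Q\big[(Z_T\wedge M)\|b'(u(T))\|_H\big]\to\E_P\|b'(u(T))\|_H,\qquad\frac2\pi\|\Theta_L\|_{L^2(0,\infty)}\to c_*.
\end{equation*}
This proves the formula. Since $P$ and $Q$ are equivalent, each $u(T,x)$ has full support in $\R$. The limit therefore vanishes only if $b'\equiv0$.
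\qed

\begin{rem}\rm
The proof of Lemma \ref{CLT} also shows that $\E_Q[\psi(u(T))Y_\delta]\to0$. Hence $\mu^\delta(f)-\mu(f)=o(\delta^{3/4})$ for each fixed bounded Borel $f$, although the supremum over $|f|\le1$ has exact order $\delta^{3/4}$. So, in contrast with the finite-dimensional theory of \cite{BT96}, the normalized error of the density has no limit in $L^1(\gamma)$ when $b$ is not constant.
\end{rem}

\subsection{Lower bound in dimension two}
The two laws are distinguished by the energy in the modes just above the cutoff.

\medskip
\textit{Proof of \eqref{low2}}:
Let $\Lambda=\{k:K\le|k|\le2K\}$, $s_k(z)=2\lambda_k\la z,e_k\ra^2-1$ and $S=\sum_{k\in\Lambda}s_k$. The variables $s_k(O(t))$, $k\in\Lambda$, are independent and centered, and there are $O(K^2)$ of them. Expanding $u=O+v$ and using the Cauchy--Schwarz inequality and \eqref{apriori}, we find that for deterministic weights $|\varpi_k|\le1$,
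\begin{equation}\label{Smom}
\Big\|\sum_{k\in\Lambda}\varpi_ks_k(u(t))\Big\|_p\le C_pK.
\end{equation}
Likewise $\|S(u^\delta(T))\|_p\le C_pK$, because the modes of $u^\delta(T)$ in $\Lambda$ are those of $O(T)+G_Tv_0$.

\textsf{Step 1: choice of a test function.} Let $J(t)=\la\wick{b'(u(t))},1\ra$, defined as in \eqref{veq}. Then $J(T)$ is the limit in probability of $\la b'_K(S_Ku(T)),1\ra$, so it is a Borel function of $u(T)$. Under $\gamma$, and given the non-constant modes, this function is a polynomial in the constant mode whose leading coefficient is that of $b'$. It is therefore nonzero $\gamma$-almost surely. Since $\mu\ll\gamma$, there is a smooth compactly supported function $\Phi$ of finitely many Fourier coefficients such that $\E[\Phi(u(T))J(T)]\ne0$. We take $K$ so large that these coefficients have $|k|<K$. By independence,
\begin{equation}\label{numS}
\E[(\Phi S)(u^\delta(T))]=\E[\Phi(u^\delta(T))]\sum_{k\in\Lambda}2\lambda_ke^{-2\lambda_kT}\la v_0,e_k\ra^2\longrightarrow0.
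\end{equation}

\textsf{Step 2: the exact solution.} By It\^o's formula, the drift of $s_k(u)$ is $-2\lambda_ks_k(u)+4\lambda_k\la u,e_k\ra\la B,e_k\ra$. The drift $\Psi(t)$ of $\Phi(u)$ has bounded moments, and the martingale parts of $s_k(u)$ and $\Phi(u)$ are orthogonal. Let $M_t$ be the Fourier multiplier with symbol $4\lambda_ke^{-2\lambda_k(T-t)}\mathbf 1_\Lambda(k)$. Then
\begin{align*}
\E[(\Phi S)(u(T))]={}&\sum_{k\in\Lambda}e^{-2\lambda_kT}\E[(\Phi s_k)(u_0)]+\int_0^T\E\Big[\Psi(t)\sum_{k\in\Lambda}e^{-2\lambda_k(T-t)}s_k(u(t))\Big]\ud t\\
&+\int_0^T\E\big[\Phi(u(t))\la M_tu(t),B(t)\ra\big]\ud t.
\end{align*}
By \eqref{Smom}, the first two terms are $O(K^{-1})$.

For the third, note that the symbol of $M_t$ is at most $d(t)=CK^2e^{-K^2(T-t)}$, and that $\int_0^Td(t)\ud t\le C$. In terms of Sobolev norms,
\begin{equation*}
|\la M_tv,B\ra|\le Cd(t)K^{-\frac12}\|v\|_{H^{3/4}}\|B\|_{H^{-1/4}}.
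\end{equation*}
The product formula for Wick powers reads
\begin{equation*}
(M_tO)\,O^{:j:}=\wick{(M_tO)O^j}+j\,c(t)\,O^{:j-1:},\qquad c(t)=2\sum_{k\in\Lambda}e^{-2\lambda_k(T-t)}.
\end{equation*}
One frequency in $\wick{(M_tO)O^j}$ lies in $\Lambda$. Hence \eqref{conv} below, with $\theta=\frac14$, gives
\begin{equation*}
\|\wick{(M_tO)O^j}\|_{2,H^{-3/4}}\le Cd(t)K^{-\frac14}.
\end{equation*}
Pair the product formula with $b^{(j)}(v)/j!$, sum over $j$, and use \eqref{apriori}. This gives
\begin{equation*}
\E\big|\la M_tu(t),B(t)\ra-c(t)J(t)\big|\le Cd(t)K^{-\frac14}.
\end{equation*}
The measure $c(t)\ud t$ concentrates at $T$, and its mass $\sum_{k\in\Lambda}(1-e^{-2\lambda_kT})/\lambda_k$ tends to $\frac{\log2}{2\pi}$. Since $t\mapsto\E[\Phi(u(t))J(t)]$ is continuous,
\begin{equation}\label{exS}
\E[(\Phi S)(u(T))]\longrightarrow\frac{\log2}{2\pi}\,\E[\Phi(u(T))J(T)]\ne0.
\end{equation}

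\textsf{Step 3: conclusion.} By \eqref{numS}, \eqref{exS} and H\"older's inequality, for small $\delta$ and every $p\ge2$,
\begin{equation*}
0<c\le\int|\Phi S|\ud|\mu-\mu^\delta|\le C_pK\,d_{TV}(\mu,\mu^\delta)^{1-\frac1p}.
\end{equation*}
As $K=\delta^{-1/2}$ and $p$ is arbitrary, \eqref{low2} follows.
\qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Lemma \ref{wickl}}
\begin{proof}
On $\mathbb Z^2$ we have $\sum_l\lambda_l^{-a}\lambda_{k-l}^{-a'}\le C\lambda_k^{1-a-a'}$ whenever $a,a'<1<a+a'$. By iteration, for $\theta\in[0,1)$ and small $\epsilon>0$,
\begin{equation}\label{conv}
\sum_{k_1+\dots+k_j=k}\lambda_{k_1}^\theta\prod_{l=1}^j\lambda_{k_l}^{-1}\le C\lambda_k^{-1+\theta+\epsilon}.
\end{equation}
By Wick's theorem, the $k$-th complex Fourier coefficient of $O^{:j:}(t)$ has mean square $j!\sum\prod_l(2\lambda_{k_l})^{-1}$, with the same range of summation. For $O_K^{:j:}(t)$ each summand acquires a bounded factor. For $O^{:j:}(t)-O_K^{:j:}(t)$ and $O^{:j:}(t)-O^{:j:}(s)$ it acquires, respectively, the factors
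\begin{equation*}
\Big(1-\prod_l\chi(k_l/K)\Big)^2\le CK^{-2\theta}\sum_l\lambda_{k_l}^\theta,\qquad2\big(1-e^{-|t-s|\sum_l\lambda_{k_l}}\big)\le2|t-s|^\theta\sum_l\lambda_{k_l}^\theta.
\end{equation*}
Consider a spatially stationary field in a fixed Wiener chaos whose Fourier coefficients have mean squares at most $A^2\lambda_k^{-1-\alpha}$. Its norm in $L^p(\Omega;\cC^{\alpha'})$ is at most $CA$ for all $p$ and $\alpha'<\alpha$; see \cite{MWX17}. This and \eqref{conv} give the bounds at fixed times. The suprema in time follow from Kolmogorov's criterion, applied with a slightly larger $\theta$.
\end{proof}

\subsection*{Proof of Lemma \ref{CLT}}
\begin{proof}
We work under $Q$, so that $u=\bar u$ and $W'=W$.

\textsf{Step 1: linearization.} Fix $n$, and put $O^>=O-\Pi_nO$ and $g_t=\Pi_nb'(G_Tu_0+\Pi_nO(t))$. The projections $\Pi_n$ converge strongly in $L^4(0,1)$, and $b'$ is continuous with polynomial growth. Hence
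\begin{equation*}
\epsilon_n:=\|g_T-b'(u(T))\|_{L^4(\Omega\times(0,1))}\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation*}
For a cosine polynomial $g$ of degree at most $n$, define
\begin{equation*}
D_g(s)=(1-\Pi_n)\big[g\cdot(O^>(s)-O^>(\fl s))\big],\qquad Y[g]=\delta^{-\frac34}\int_{t_*}^T\Big\la\Big(\int_{t_*}^TR_sD_g(s)\ud s\Big)(t),\mathrm dW(t)\Big\ra.
\end{equation*}
The defect $D(s)$ is the product of $u(s)-u(\fl s)$ and an average of values of $b'$. The first factor is $O(\delta^{1/4})$ in $L^4(\Omega\times(0,1))$. The second tends to $b'(u(T))$ in that space, uniformly for $s\in[t_*,T]$. Over one step, $G_su_0$ and each fixed mode of $O$ change only by $O(\delta^{1/2})$. Therefore
\begin{equation*}
\|D(s)-D_{g_{t_*}}(s)\|_{2,H}\le\delta^{\frac14}(C\epsilon_n+o(1)),\qquad s\in[t_*,T].
\end{equation*}
By the first bound in \eqref{Rnorm} and It\^o's isometry, $\|Y_\delta-Y[g_{t_*}]\|_2\le CL^{1/2}\epsilon_n+o(1)$.

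The variables $Y[e_l]$, $l\le n$, are bounded in $L^2$ and depend only on the modes above $n$, so they are independent of the process $(g_t)$. Defining $Y[g_T]$ by linearity, we get $\|Y[g_{t_*}]-Y[g_T]\|_2\to0$. It thus suffices to prove the lemma with $Y[g_T]$ and $\|g_T\|_H$ in place of $Y_\delta$ and $\|b'(u(T))\|_H$, and then let $n\to\infty$.

\textsf{Step 2: the conditional expectation.} As $g_T$ is a function of $u(T)$, we may regard $g=g_T$ as deterministic. For $i,j>n$ we have $\la ge_j,e_i\ra=\hat g_{i-j}$, where $\hat g_l=\int_0^1g(x)\cos(l\pi x)\ud x$. Note that $\hat g_l=0$ for $|l|>n$ and $\sum_{l\in\mathbb Z}\hat g_l^2=\|g\|_H^2$. By the stochastic Fubini theorem,
\begin{equation*}
Y[g]=\delta^{-\frac34}\sum_{i,j>n}\hat g_{i-j}\int_{t_*}^T\big(O_j(s)-O_j(\fl s)\big)\Big(\frac1{T-s}\int_s^Te^{-\lambda_i(t-s)}\ud\beta_i(t)\Big)\ud s.
\end{equation*}
The two Gaussian factors in the integrand are independent. The conditional expectation of their product is therefore the centered product of their conditional expectations. In terms of the independent standard normal variables $z_k=O_k(T)/\sqrt{c_k(T)}$, this gives
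\begin{equation}\label{quad}
\E[Y[g]\,|\,u(T)]=\delta^{-\frac34}\sum_{i,j>n}\hat g_{i-j}\,a_{ij}\,(z_iz_j-\mathbf 1_{\{i=j\}}),
\end{equation}
where
\begin{equation*}
a_{ij}=\frac1{\sqrt{c_i(T)c_j(T)}}\int_{t_*}^Te^{-\lambda_i(T-s)}\Big(e^{-\lambda_j(T-s)}c_j(s)-e^{-\lambda_j(T-\fl s)}c_j(\fl s)\Big)\ud s.
\end{equation*}

\textsf{Step 3: the limit.} The function $s\mapsto e^{-\lambda_j(T-s)}c_j(s)$ is $1$-Lipschitz and bounded by $1/(2\lambda_j)$. Hence
\begin{equation}\label{adom}
|a_{ij}|\le C\,(\delta\wedge\lambda_i^{-1})\qquad\text{for }i,j>n,\ |i-j|\le n.
\end{equation}
If $\delta\to0$ with $|i-j|\le n$ and $\pi i\sqrt\delta\to y>0$, then
\begin{equation*}
\frac{a_{ij}}\delta\longrightarrow\int_0^Le^{-y^2s}\big(e^{-y^2s}-e^{-y^2\lceil s\rceil}\big)\ud s=\frac{1-e^{-2Ly^2}}{1-e^{-2y^2}}\cdot\frac{(1-e^{-y^2})^2}{2y^2}=\Theta_L(y).
\end{equation*}
By \eqref{adom} and dominated convergence of Riemann sums, the variance of \eqref{quad} satisfies
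\begin{equation*}
2\delta^{-\frac32}\sum_{i,j>n}\hat g_{i-j}^2\Big(\frac{a_{ij}+a_{ji}}2\Big)^2\longrightarrow V:=\frac2\pi\|g\|_H^2\|\Theta_L\|^2_{L^2(0,\infty)}.
\end{equation*}
The matrix of the quadratic form is banded, so by \eqref{adom} its operator norm is $O(\delta^{1/4})$. Diagonalizing it and applying Lindeberg's theorem, we see that \eqref{quad} converges in law to $\mathcal N(0,V)$. Its absolute mean converges to
\begin{equation*}
\sqrt{2V/\pi}=\frac2\pi\|g\|_H\|\Theta_L\|_{L^2(0,\infty)}.
\end{equation*}

Deleting the terms that involve a fixed finite set of the $z_k$ changes \eqref{quad} by $O(\delta^{1/4})$ in $L^2$. So the same limit holds conditionally on any finitely many modes of $u(T)$ that include those up to $n$. This proves the assertion for bounded $\psi$ depending on finitely many modes. Such functions are dense in $L^2(\gamma)$ and \eqref{quad} is bounded in $L^2$, so the assertion holds for every bounded $\psi$.
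\end{proof}

\end{document}
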